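# Which Lapse Contours Are Selected by Reality Conditions in Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which complex lapse contours are selected by reality conditions in an infinite family of exactly soluble two-dimensional minisuperspaces. The family contains the isotropic scalar-field models and the anisotropic models studied by Mena Marugán. We allow every involution of the algebra of observables and every representation of that algebra. A set of reality conditions selects at most one contour. Depending on the potential, exactly three, two, one or none of the contours can be selected, so the proposed correspondence between contours and reality conditions fails in general. With Lorentzian reality conditions, the path-integral wave functions, including the no-boundary and tunneling ones, are not normalizable in any representation. Finally, all sets of reality conditions on the Weyl algebra of observables are equivalent, although the equivalence does not respect the metric representation.

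## 1 Introduction

In the algebraic approach to canonical gravity [1], the physical inner product is fixed by reality conditions, which prescribe the adjoint of each observable. In the path-integral approach one must choose a complex contour for the lapse, and convergence usually leaves several possibilities [2–4].

Mena Marugán [5] proposed that these two choices are related. He quantized three types of soluble minisuperspaces with a finite-parameter family of linear reality conditions, using one representation for each set of conditions, and matched the known contours with members of that family. He also found that most path-integral wave functions have infinite norm in those representations. In examples, he showed that different reality conditions give equivalent theories.

Later work has mostly kept the reality conditions fixed. If the constraint is self-adjoint on an auxiliary Hilbert space, group averaging expresses the inner product as an integral over real lapse [6], and there is a uniqueness theorem within that scheme [7]. For the configuration-space integral, there are arguments for the positive half-line [8], for the real line passing below the origin [9–11], and for a closed contour [12]. The choice is still debated [13]. Equivalences between Lorentzian and Euclidean reality conditions were developed in [14]. To our knowledge, the contours that can arise from reality conditions have not been classified, even for the models of [5].

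Such a classification faces two obstacles. The possible reality conditions form an infinite-dimensional family. Moreover, the commutation relations have many representations that are not of Schrödinger type [15], and Rendall's theorem [16] concerns uniqueness of the inner product only on a given representation. An infinite norm in one representation is therefore not conclusive.

We will overcome both obstacles for the constraints

$$C=p_up_v+\alpha u+V(v),\qquad \alpha\in\{0,1\},\tag{1}$$

where $V$ is a nonzero real polynomial of degree $m$, with $m\ge1$ if $\alpha=1$. Counting the contours that converge for all configurations, we will find the following.

| Model | Independent contours | Contours selected by some reality conditions |
|---|---|---|
| $\alpha=1$, $m=1$ | 3 | three |
| $\alpha=1$, $m$ even | $2m+1$ | two |
| $\alpha=1$, $m\ge3$ odd | $2m+1$ | none |
| $\alpha=0$ | 1 | one, and only if $p_u^{-1}$ is included among the observables |

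We will also list all the reality conditions that make each selection.

The first obstacle is removed with the tree on which the automorphisms of the Weyl algebra act [17], following arguments known for the affine plane [18]. The second is removed by solving a moment problem. The description of functionals obeying integration-by-parts identities by contours is known [19], and positive forms on related algebras were classified through moment problems in [20].

## 2 Minisuperspaces: Observables and Inner Products

### 2.1 Models and propagation amplitudes

After linear changes of variables, the scalar-field model with hyperbolic cosine potential [4,5] has $\alpha=m=1$. The model with exponential potential has $\alpha=0$ and $m=1$. The Kantowski–Sachs and locally rotationally symmetric Bianchi I and III models [3,5] have $\alpha=0$ and $m=2$. The cases $\alpha=1$, $m\ge2$ are soluble non-Gaussian deformations, for which we claim no spacetime origin. The change $(u,C)\to(-u,-C)$ reverses the sign of $V$, so for $\alpha=1$ we take its leading coefficient to be positive.

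In the $(p_u,v)$ representation, $C$ is of first order, and $e^{-iNC}$ is the transport along $\dot p_u=-\alpha$, $\dot v=p_u$. Its kernel between $q'=(u',v')$ and $q=(u,v)$ is $e^{iS}/2\pi|N|$, where $\Delta u=u-u'$, $\Delta v=v-v'$, and

$$S=\frac{\Delta u\Delta v}{N}-\frac{\alpha N}{2}(u+u')-N\!\int_0^1\!V\Big(v'+\tau\Delta v+\frac{\alpha N^2}{2}\tau(1-\tau)\Big)d\tau .\tag{2}$$

The amplitude associated with a contour $\gamma$ is

$$G_\gamma(q,q')=\int_\gamma\frac{dN}{N}\,e^{iS}.\tag{3}$$

For $\alpha=1$, the integrand decays in $2m+1$ valleys at infinity. A *regular contour* is a linear combination of paths that avoid $N=0$ and are closed or join these valleys, taken up to deformation. Regular contours are generated by the $2m+1$ arcs between adjacent valleys, whose sum is the loop around the origin. For $\alpha=0$, the regular contours are the multiples of this loop. In both cases $G_\gamma$ is entire and solves the Wheeler–DeWitt equation in each argument.

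For fixed $q'$, the function $G_\gamma(\cdot,q')$ vanishes only if the regular contour $\gamma$ is trivial. This is clear for $\alpha=0$, since the loop gives $G(q',q')=2\pi i$. For $\alpha=1$, set $v=v'$, so that $S$ is a polynomial of degree $2m+1$ in $N$. Differentiating in $u$ gives $\int_\gamma N^{n-1}e^{iS}dN=0$ for all $n\ge0$. Integration against $e^{iS}$ over $2m$ of the arcs defines linearly independent functionals on polynomials [19]. Hence $\gamma$ is a multiple of the loop, and the case $n=0$ shows that it vanishes.

*Singular contours* are those that end at $N=0$ or, for $\alpha=0$, at infinity. We consider them on open sets of configurations where the integrand decays at their ends.

### 2.2 Observables

In each model we use the Weyl algebra $\mathcal A$ generated by two observables with $[Q,P]=i$. We need the equations in $\mathcal A$ that the amplitudes satisfy.

For $\alpha=1$ they are obtained as follows. Let $M_q$ be the space of distributions supported at $q$, modulo its image under $C$. Let $\psi_1$ be the class of $\delta_q$, and let $I_q\subset\mathcal A$ be its annihilator. Write $T$ for transposition of differential operators on minisuperspace. For every $L\in I_q$ and every smooth solution $\Psi$ of $C\Psi=0$,

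$$(L^T\Psi)(q)=0,\qquad L\,G_\gamma(\cdot,q)=0.\tag{4}$$

The first identity holds because $C^T=C$. For the second, observables commute with $e^{-iNC}$. So $L$ acting on the first argument of $G_\gamma$ equals $L^T$ acting on the second, and the first identity applies. This argument covers singular contours too.

We will also represent $\mathcal A$ on functions of $P$, with $Q=i\partial_P$. In that representation, we write $f$ for solutions of the operators $L\in I_q$. We write $k$ for solutions of the formal transposes, in the variable $P$, of the operators $L^T$.

#### 2.2.1 Linear potential

For $\alpha=m=1$, a linear change of variables and a rescaling of $N$ give

$$C=p_x^2+x-p_y^2,\qquad S=\frac{\Delta x^2-\Delta y^2}{4N}-\frac N2(x+x')-\frac{N^3}{12}.$$

The observables are $P=p_y$ and $Q=y-2p_xp_y$, with $P^T=-P$ and $Q^T=Q$. Let $q=(x,y)$ now denote a fixed point, and let $\psi_2$ be the class of $p_x\delta_q$. Using the constraint to eliminate $p_x^2$, we get

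$$(Q-y)\psi_1=-2P\psi_2,\qquad (Q-y)\psi_2=2P(x-P^2)\psi_1 .\tag{5}$$

Therefore $I_q$ contains

$$L=P(Q-y)^2-i(Q-y)+4P^3(x-P^2),\qquad L^T=-L-4i(Q-y).\tag{6}$$

The corresponding solutions are

$$f=e^{-iyP}A(x-P^2),\qquad k=e^{iyP}B(x-P^2),\tag{7}$$

where $A$ and $B$ solve the Airy equation.

#### 2.2.2 Potentials of higher degree

For $\alpha=1$ and $m\ge2$, we take

$$P=v+\tfrac12p_u^2,\qquad Q=-p_v+Y,\qquad Y=\int_0^{p_u}V'(P-\tfrac12\tau^2)\,d\tau ,$$

so that $P^T=P$ and $Q^T=-Q$. For a fixed point $q=(u,v)$, define

$$\sigma_q(t)=ut+\int_0^tV\big(v+\tfrac12(t^2-\tau^2)\big)d\tau,\qquad t^2=z=2(P-v).$$

This is an odd polynomial of degree $2m+1$ in $t$, with positive leading coefficient. Its derivative $\sigma_q'(t)=D(P)$ is a polynomial of degree $m$ in $P$.

For any polynomial $g$, the constraint gives $Q\,p_ug(p_u)\delta_q\equiv(ig'+\sigma_q'g)(p_u)\,\delta_q$ in $M_q$. Taking $g=1$ and $g=p_u$, and letting $\psi_2$ be the class of $p_u\delta_q$, we obtain

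$$Q\psi_2=D\psi_1,\qquad Qz\psi_1=i\psi_1+D\psi_2 .\tag{8}$$

Hence $I_q$ contains

$$L=(DQ-iD')(Qz-i)-D^3,\tag{9}$$

and both $f$ and $k$ are combinations of

$$t^{-1}e^{\pm i\sigma_q(t)}.\tag{10}$$

Two facts follow from (5) and (8).

First, $\psi_1$ generates $M_q$. The pair $\psi_1,\psi_2$ generates it, because $p_x^2$, respectively $p_v=Y-Q$, can be eliminated. A nonzero polynomial in $P$ maps $\psi_2$ into $\mathcal A\psi_1$, and repeated commutation with $Q$ then gives $\psi_2\in\mathcal A\psi_1$. Thus the numbers $(a\Psi)(q)$, $a\in\mathcal A$, determine the Taylor series of a solution $\Psi$ at $q$.

Second, all the vectors $Q^n\psi_1$ lie in a finitely generated module over the Noetherian ring $\mathbb C[P]$ in case (5), or $\mathbb C[P,z^{-1}]$ in case (8). So $I_q$ contains an operator whose leading coefficient in $Q$ is $1$, respectively a power of $z$. Distributional solutions $f$ and $k$ are therefore analytic, except possibly at $P=v$ when $m\ge2$.

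#### 2.2.3 Potentials independent of $u$

For $\alpha=0$ we regard the wave functions, as in [5], as functions of $u$ and $\zeta=\int_0^vV$. They satisfy $\partial_u\partial_\zeta\Psi=\Psi$. The operators

$$P=-i\partial_u,\qquad P^{-1}=i\partial_\zeta,\qquad K=-i(u\partial_u-\zeta\partial_\zeta)$$

generate an algebra $\mathcal B$ of observables, with $[K,P]=iP$. The algebra $\mathcal A$ of [5] is the subalgebra generated by $P$ and $Q=P^{-1}(K-i/2)$.

The substitution $P=\Delta v/N$ turns (3), up to sign, into $\int e^{iP\Delta u-i\Delta\zeta/P}dP/P$. Every amplitude from $q'$ is thus annihilated by $K-u'P-\zeta'P^{-1}$. At the origin, $(K\Psi)(0)=0$ for all $\Psi$. The analogue of (4) at $q=0$ therefore holds with $K$ in place of both $L$ and $L^T$, and then $f,k\propto P^{-1/2}$.

### 2.3 The inner product

A *set of reality conditions* is an antilinear involution $\star$ of the algebra with $(ab)^\star=b^\star a^\star$. A *quantization* is any representation on a space $\mathcal D$ with a positive definite inner product such that $\langle\phi,a\phi'\rangle=\langle a^\star\phi,\phi'\rangle$. We assume neither irreducibility nor essential self-adjointness.

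A *real frame* is a pair of generators of $\mathcal A$ with $[\partial,\xi]=1$, $\xi^\star=\xi$ and $\partial^\star=-\partial$. In such a frame, every $L\in\mathcal A$ is an ordinary differential operator. We use the following standard facts [21].

- The formal solutions at infinity contain factors $e^{\chi}$, where the *exponents* $\chi$ are polynomials in a root of $\xi$, without constant term. Along any ray, formal solutions are asymptotic to true ones.
- The set of exponents is invariant under a change of branch of the root.
- The degrees of the nonzero exponents are the values $\delta>0$ for which at least two monomials $\xi^j\partial^l$ of $L$ maximize $j+(\delta-1)l$.

We call $L$ *determinate* if no sum $\bar\chi+\chi'$ of exponents has degree strictly between 0 and 1. The bar conjugates the coefficients. In particular, $L$ is determinate if all its exponents are polynomials in $\xi$.

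**Proposition.** *Let $\psi$ be a vector in a quantization, annihilated by a nonzero determinate operator $L$ of order $n$.*

*(a) There is a Schwartz function $\Phi:\mathbb R\to\mathbb C^n$ such that $\langle a\psi,b\psi\rangle=\int(a\Phi,b\Phi)\,d\xi$ for all $a,b\in\mathcal A$. In particular, $a\psi=0$ implies $a\Phi=0$.*

*(b) Every bounded linear functional $\lambda$ on $\mathcal A\psi$ has the form $\lambda(a\psi)=\int(E,a\Phi)\,d\xi$ with $E\in L^2$ chosen as follows. On each open interval where $\Phi$ is analytic, $E$ vanishes if $\Phi$ does, and $R^\star E=0$ whenever $\lambda(R\mathcal A\psi)=0$.*

*Proof.* Put $M=\mathcal A\psi$. We first bound the moments $c_N=\langle\phi,\xi^N\phi\rangle$ for $\phi\in M$.

The inner product is a linear functional on the differential module $\bar M\otimes_{\mathbb C[\xi]}M$, and it vanishes on derivatives. The exponents of this module are among the sums $\bar\chi+\chi'$. So $\bar\phi\otimes\phi$ is annihilated by a nonzero operator $Z=\sum z_{jl}\xi^j\partial^l$ with no exponent of degree in $(0,1)$. Applying the functional to $\xi^NZ(\bar\phi\otimes\phi)$ gives

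$$\sum z_{jl}(-1)^l(N+j)(N+j-1)\cdots(N+j-l+1)\,c_{N+j-l}=0 .$$

A single monomial $(j_0,l_0)$ maximizes $j+(\delta-1)l$ for all $0<\delta<1$. Hence every other monomial has $j\le j_0$ and $d=(j_0-l_0)-(j-l)\ge0$. It follows that $l-l_0\le d$, with $l<l_0$ if $d=0$. For large $N$ the recurrence then gives $|c_N|\le{\rm const}\sum_{d=1}^{d_0}N^d|c_{N-d}|$ for a fixed $d_0$, and so $|c_N|\le c^{N+1}N!$ for some $c$.

By Hamburger's theorem, the $c_N$ are the moments of a positive measure. By the bound, this measure has a finite exponential moment. Polarization gives measures $\mu_{\phi,\phi'}$ with moments $\langle\phi,\xi^N\phi'\rangle$. A finite sum of derivatives of such measures has a Fourier transform that is analytic in a strip, so it is determined by its moments. Comparing moments, we find

$$\mu_{\phi,\xi\phi'}=\xi\,\mu_{\phi,\phi'},\qquad \frac{d}{d\xi}\mu_{\phi,\phi'}=\mu_{\partial\phi,\phi'}+\mu_{\phi,\partial\phi'} .$$

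All derivatives of these measures are thus finite measures. So they have smooth densities $w_{\phi,\phi'}$, which form a positive semidefinite form at each point.

Consider an interval free of singular points of $L$, and let $F$ be a fundamental matrix of $L$ there. The matrix $(w_{\partial^j\psi,\partial^l\psi})_{j,l<n}$ obeys the same first-order system as $\bar FF^T$. It therefore equals $\bar FHF^T$ with $H\ge0$ constant. Factorizing $H$ gives a $\mathbb C^n$-valued solution $\Phi$ with $w_{a\psi,b\psi}=(a\Phi,b\Phi)$.

The derivatives of $\Phi$ are bounded, so $\Phi$ has one-sided Taylor coefficients at each singular point. The left and right coefficients have the same Gram matrix, because the densities are continuous. They thus differ by a unitary matrix. Absorbing these finitely many matrices one after another makes $\Phi$ smooth on $\mathbb R$. Since every $a\Phi$ is square integrable, $\Phi$ is a Schwartz function. This proves (a).

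For (b), the Riesz theorem provides $E$. On an interval of analyticity, the derivatives of $\Phi$ span the same subspace $W$ at every point. We replace $E$ there by its projection on $W$, which does not change $\lambda$.

For $a\in\mathcal A$, the distribution $\varphi\mapsto\int(E,R(\varphi\,a\Phi))\,d\xi$ is a finite sum of derivatives of functions with an exponential moment. It vanishes on polynomials, and so it is zero. Locally, every $W$-valued test function is a finite sum $\sum\varphi_j\partial^j\Phi$. Hence $R^\star E=0$. ∎

## 3 Lapse Contours and Reality Conditions

We call a quantization *metric* if $\mathcal D$ is a space of smooth solutions of the Wheeler–DeWitt equation, with the observables acting as above, and evaluation at each real point is bounded. By the uniform boundedness principle, this is the requirement in [5] that the transform to the metric representation converge at every real point for every state.

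We say that $\star$ *selects* a nontrivial regular contour $\gamma$ if some metric quantization contains $G_\gamma(\cdot,q')$ for all real $q'$. Proportional contours are identified.

The following reality conditions will play a special role. Take a straight line $\Lambda=P_0+e^{i\theta}\mathbb R$, with $0\le\theta<\pi$, and a real polynomial $s(\xi)$. Let $\star(\Lambda,s)$ be the involution that has a real frame with

$$P=P_0+e^{i\theta}\xi,\qquad Q=ie^{-i\theta}\big(\partial-s'(\xi)\big).\tag{11}$$

It is realized on $L^2(\Lambda,e^{2s}d\xi)$ with $Q=i\partial_P$. The linear conditions on $Q$ and $P$ in [5] have $s=0$. The Lorentzian conditions have, in addition, $\Lambda=\mathbb R$.

**Theorem 1.** *Let $G$ be a nonzero amplitude from a real configuration, for any regular or singular contour. Then $\mathcal AG$ has no positive definite inner product that implements the Lorentzian reality conditions.*

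**Theorem 2.** *Among all sets of reality conditions on $\mathcal A$, those that select a contour are exactly the following. Each of them selects only one.*

*(i) For $\alpha=m=1$, they are the conditions $\star(\Lambda,s)$ with $\deg s\le3$ whose cubic coefficient satisfies $|s_3|<\frac23|\sin3\theta|$. Let $\gamma_0$ be the real axis passing below the origin, and $\gamma_j=e^{2\pi ij/3}\gamma_0$. The ranges $(0,\frac\pi3)$, $(\frac\pi3,\frac{2\pi}3)$ and $(\frac{2\pi}3,\pi)$ of $\theta$ select $\gamma_1$, $\gamma_0$ and $\gamma_2$, respectively.*

*(ii) For $\alpha=1$ and $m$ even, they are the conditions $\star(\mathbb R+i\epsilon,s)$ with $\epsilon\ne0$ and $\deg s\le m-1$. The selected contour runs from $-i\infty$ to $-\infty$ in the third quadrant if $\epsilon>0$. It runs from $-i\infty$ to $+\infty$ in the fourth quadrant if $\epsilon<0$.*

*(iii) For $\alpha=1$ and odd $m\ge3$, there are none.*

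*(iv) For $\alpha=0$, there are none. On the larger algebra $\mathcal B$, the loop is selected by $P^\star=c/P$, $K^\star=-K$, for any $c>0$. Every set of reality conditions on $\mathcal B$ that selects it makes $P^\star P$ a positive constant.*

In this section we prove Theorem 1, and Theorem 2 for the conditions (11) and for $\mathcal B$. Section 4 shows that no other conditions on $\mathcal A$ select a contour.

### 3.1 Lorentzian reality conditions

We apply the Proposition with $\xi=P$.

For $\alpha=m=1$, the exponents of (7) are polynomials, so $L$ is determinate. Every nonzero solution has amplitude of order $|P|^{-1/2}$ at both ends of the real axis. Thus $\Phi=0$.

For $\alpha=1$ and $m\ge2$, the sums $\bar\chi+\chi'$ are zero or have degree $m+\frac12$. No nonzero combination of (10) decreases rapidly at $+\infty$, so $\Phi=0$ for $P>v$. Then $\Phi$ vanishes to infinite order at $P=v$. No nonzero combination of (10) does so, and hence $\Phi=0$ for $P<v$ too.

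For $\alpha=0$, we use $L=P(K-u'P-\zeta'P^{-1})$. Its solution $P^{-1/2}e^{-iu'P+i\zeta'/P}$ has a polynomial exponent at infinity and modulus $|P|^{-1/2}$. Again $\Phi=0$.

In each case $G$ would have zero norm, which proves Theorem 1. The no-boundary and tunneling wave functions of [3–5] are amplitudes from particular real configurations. No change of representation can therefore make them normalizable Lorentzian states.

### 3.2 A necessary condition for selection

Suppose that $\star(\Lambda,s)$ selects $\gamma$. Fix a real $q$, put $\psi=G_\gamma(\cdot,q)$, and let $\lambda$ be evaluation at the same point $q$. This functional is nonzero on $\mathcal A\psi$. For $\alpha=1$, the reason is that $\psi$ is analytic and nonzero, and $\lambda$ determines its Taylor series. For $\alpha=0$, we have $\lambda(\psi)\ne0$.

If $L$ is determinate, the Proposition and (4) give

$$\Phi=e^sf,\qquad \bar E=e^{-s}k,\qquad \lambda(a\psi)=\int k\cdot af\,d\xi .\tag{12}$$

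The components of $f$ and $k$ are among the solutions of section 2.2. Both $f$ and $k$ are nonzero on $\Lambda$, or on one of the half-lines into which the singular point divides it. By the Schwarz inequality, the product of any component of $f$ with any component of $k$ is integrable. The weight $s$ drops out of this product.

We will use the following *tail criterion*. Suppose that, along a ray, $f$ and $k$ are nonzero combinations of two functions asymptotic to $\rho\,e^{\pm i\varphi}$. Here $|\rho|^2\asymp1/|\xi|$, and $\varphi$ is a nonconstant polynomial in $|\xi|^{1/2}$. If $fk$ is integrable, then $|{\rm Im}\,\varphi|\to\infty$, and both $f$ and $k$ are multiples of the decaying function.

Indeed, if ${\rm Im}\,\varphi$ is bounded, then $|fk|\ge c/|\xi|$ on a set of positive logarithmic density. If it is unbounded and one factor contains the growing function, the same bound holds for all large $|\xi|$.

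### 3.3 Linear potential

The exponents are polynomials, so (12) applies for every $q$, with $f$ and $k$ analytic on $\Lambda$. The factors $e^{\mp iyP}$ in (7) cancel in $fk$. The Airy factors behave as combinations of $P^{-1/2}e^{\pm i\varphi}$, with $\varphi=\frac23P^3-xP$ [22].

Suppose first that $\sin3\theta=0$. Write $\Lambda=e^{i\theta}(\mathbb R+i\epsilon)$ and take $q=(0,0)$. If $\epsilon=0$, then $\varphi$ is real, and the tail criterion fails.

If $\epsilon\neq0$, then $f$ must be the decaying solution at both ends of $\Lambda$. Since $f$ is even, it must then decay as $\xi\to+\infty$ on both lines $e^{i\theta}(\xi\pm i\epsilon)$. But ${\rm Im}\,\varphi$ has opposite signs on these two lines, so their decaying solutions are different. Hence $\sin3\theta\ne0$.

Put $\omega=e^{2\pi i/3}$ and ${\rm Ai}_j(X)={\rm Ai}(\omega^jX)$. The solution ${\rm Ai}_j(x-P^2)$ decays at both ends of $\Lambda$ when $|\arg(-\omega^je^{2i\theta})|<\pi/3$. This associates $j=1,0,2$ with the three ranges of $\theta$ in Theorem 2. By the tail criterion, all components of $f$ and $k$ are multiples of

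$$f_q=e^{-iyP}{\rm Ai}_j(x-P^2),\qquad k_q=e^{iyP}{\rm Ai}_j(x-P^2).$$

The transform

$$\Psi(q)=\int_\Lambda k_q\,f\,dP\tag{13}$$

maps functions of $P$ to solutions of the constraint. An integration by parts shows that it intertwines the two actions of $\mathcal A$.

We now compute the image of $f_{q'}$. For $j=0$, we deform $\Lambda$ to $P=iw$ with $w$ real. We write each Airy function as $\frac1{2\pi}\int e^{iT^3/3+iXT}dT$ along a line above the real axis, and set $T,T'=-N/2\pm\tau$. The multiple integral converges absolutely, and the integrals over $\tau$ and $w$ are Gaussian. They give

$$\int_{\mathbb R}e^{-w\Delta y}{\rm Ai}(x+w^2){\rm Ai}(x'+w^2)\,dw=\frac1{4\pi i}\,G_{\gamma_0}(q,q').$$

The action $S$ is invariant under $(q,q',N)\to(\omega^jq,\omega^jq',\omega^{-j}N)$. So, for general $j$, the image of $f_{q'}$ is a nonzero multiple of $G_{\gamma_j}(\cdot,q')$.

Equation (12) now says that $G_\gamma(\cdot,q)$ and $G_{\gamma_j}(\cdot,q)$ have proportional Taylor series at $q$. By section 2.1, $\gamma\propto\gamma_j$.

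It remains to determine $s$. We need $e^sf_q$ and $e^{-s}k_q$ to be square integrable for every real $q$. Up to logarithms and bounded terms, $\log|{\rm Ai}_j(-P^2)|$ equals $g(\xi)$ at $+\infty$ and $-g(\xi)$ at $-\infty$, where $g$ is a cubic with leading coefficient $-\frac23|\sin3\theta|$.

Varying $y$ adds an arbitrary linear term, because $\sin\theta\ne0$. So $g+s$ and $g-s$ must both tend, faster than linearly, to $-\infty$ as $\xi\to+\infty$ and to $+\infty$ as $\xi\to-\infty$. Each of them therefore has odd degree at least three and a negative leading coefficient. Their sum is cubic, so both are cubic. This is the condition in (i).

Conversely, assume that condition. Let $\mathcal D$ consist of the functions $f$ on $\Lambda$ for which $e^sf$ is a Schwartz function. It contains every $f_{q'}$, and (13) is bounded at each real $q$. The map (13) is also injective. If $\Psi=0$, differentiation in $y$ shows that the exponentially decreasing function $k_qf$ has no nonzero moments, so $f=0$. Thus $\gamma_j$ is selected.

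The amplitudes built from ${\rm Ai}\pm i\,{\rm Bi}$ were found to be non-normalizable in [5], where they were placed on $\Lambda=\mathbb R$. That line is the wall between the ranges of $\theta$ for $\gamma_1$ and $\gamma_2$. Each of these amplitudes is normalizable throughout its own range.

### 3.4 Potentials of higher degree

Suppose first that $\Lambda$ contains a real point $v$. We take $P_0=v$ and $q=(-V(v),v)$. Then $\sigma_q$ has no term in $\xi^{1/2}$, so $L$ is determinate.

Consider a half-line from $v$ on which $f$ and $k$ are nonzero. Since $1/t$ is not square integrable near $P=v$, the components of $k$ must be multiples of $t^{-1}\sin\sigma_q$. The tail criterion requires them to be multiples of just one of the functions (10). This is a contradiction.

Hence $\Lambda=\mathbb R+i\epsilon$ with $\epsilon\neq0$. Take $\epsilon>0$ and ${\rm Re}\,t>0$; the other sign follows by complex conjugation. For every real $q$ there are constants $c_\pm>0$ such that

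$${\rm Im}\,\sigma_q\sim c_+\epsilon\,\xi^{m-1/2}\quad(\xi\to+\infty),\qquad {\rm Im}\,\sigma_q\sim(-1)^mc_-|\xi|^{m+1/2}\quad(\xi\to-\infty).\tag{14}$$

Every sum of exponents thus has degree at least $m-\frac12>1$, and $L$ is determinate. The functions $f$ and $k$ are analytic on $\Lambda$ and must be the decaying solution at both ends. By (14), this is impossible for odd $m$.

For even $m$, both are multiples of $k_q=t^{-1}e^{i\sigma_q}$. By (14), $e^{s}k_q$ and $e^{-s}k_q$ are both square integrable exactly when $\deg s\le m-1$.

Direct differentiation gives

$$p_uk_q=tk_q,\qquad \partial_v\sigma_q\big|_P=-\frac{u+V(v)}{t},\qquad (\partial_v+\partial_P)k_q=iYk_q .$$

These identities show that (13), with the present $k_q$, again maps to solutions of the constraint and intertwines $\mathcal A$.

To identify the contour, let $t'$ be the function $t$ for the point $q'$, and set $N=-(t+t')$. This is the lapse of the trajectory with initial momentum $p_u=-t'$ and final momentum $p_u=t$. Along it, $v=P-p_u^2/2$, which gives

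$$S=\sigma_q(t)+\sigma_{q'}(t'),\qquad \frac{dN}{N}=\frac{dP}{tt'} .$$

So $\int_\Lambda k_qk_{q'}\,dP$ is the amplitude (3) along a path from $-i\infty$ to $-\infty$ in the third quadrant. Its second end can be moved into the adjacent valley, since the integrand decays in between.

Uniqueness of the contour follows from (12), as in section 3.3. The converse also follows as before. For injectivity, one uses even derivatives in $u$ and the fact that $k_qf$ decreases faster than exponentially.

### 3.5 Potentials independent of $u$

For the conditions (11), take $q=0$. The only exponent of $K$ is the polynomial $s$. Equation (12) gives $fk\propto1/P$ on a half-line, which is not integrable. No contour is selected.

Consider now $\mathcal B$. Its invertible elements are the nonzero multiples of the powers of $P$, so $P^\star=cP$ or $P^\star=c/P$.

In the first case, $P=e^{i\theta}\xi$ with $\xi^\star=\xi$. Equation (11) holds with $s'$ a real Laurent polynomial, because the centralizer of $P$ is $\mathbb C[P,P^{-1}]$. We apply the Proposition to the Weyl algebra generated by $\xi$ and $\partial$, with $L=\xi^nK$ and $R=K\xi^n$ for large $n$. Again $fk\propto1/P$ on a half-line, so this case is excluded.

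In the second case, $P^\star P=c$, and positivity of the inner product requires $c>0$.

Conversely, take the smooth functions $F$ on the circle $|P|^2=c$, with the usual $L^2$ product and $K=iP\partial_P$. Then $P^\star=c/P$ and $K^\star=-K$. The transform

$$\Psi(u,\zeta)=\oint\frac{dP}{P}\,e^{iuP-i\zeta/P}F(P)$$

intertwines $\mathcal B$ and is bounded at each point. It is injective, because the derivatives of $\Psi$ at the origin give all Fourier coefficients of $F$. It maps $F=e^{-iu'P+i\zeta'/P}$ to the loop amplitude. Hence the loop is selected.

## 4 Equivalence and Classification of the Reality Conditions

### 4.1 All reality conditions on $\mathcal A$ are equivalent

For any generators with $[Q',P']=i$, we call ${\rm span}(1,Q',P')$ a *plane* and ${\rm span}(1,P')$ an *axis*. The planes containing this axis are ${\rm span}(1,Q'+r(P'),P')$, with $r$ a polynomial.

The group ${\rm Aut}\,\mathcal A$ is the amalgamated product, over their intersection, of the affine group and the group of maps $P\to aP+b$, $Q\to a^{-1}Q+r(P)$ [17]. These are the stabilizers of a plane and of an axis in it. Equivalently, the graph that joins each plane to the axes it contains is a tree.

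Any $\star$ acts on this tree as an involution that maps planes to planes. It therefore fixes the midpoint of the path between a plane and its image, and this midpoint is a vertex. A fixed plane contains self-adjoint elements and hence a fixed axis.

In a fixed axis, choose a nonconstant $\xi=\xi^\star$ and complete it to a pair of generators with $[\eta,\xi]=1$. Then $\eta+\eta^\star$ commutes with $\xi$, so it is a real polynomial in $\xi$. Thus $\xi$ and $\partial=(\eta-\eta^\star)/2$ form a real frame. We have proved the following.

**Theorem 3.** *Every set of reality conditions on $\mathcal A$ is the image of the Lorentzian set under an automorphism of $\mathcal A$.*

The same construction shows that $\star$ has the form (11) exactly when it fixes the axis $\ell={\rm span}(1,P)$.

### 4.2 No other reality conditions select a contour

Fix a real $q$, taking $q=0$ if $\alpha=0$. Let $L$ be the operator (6), (9) or $K$, and let $R$ be $L^T$, or $K$ in the last case. The *symbol* of an operator at a plane is its homogeneous part of highest degree in generators of that plane. The linear factors of the symbol correspond to axes.

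We first compute the symbols at the planes containing $\ell$, by substituting $Q=Q'+r(P)$. We may assume that $r$ has no constant or linear term. The results for $L$ and $R$ are proportional.

- For $K=PQ+i/2$, the symbol is a power of $P$, unless $r=0$, when it is $PQ'$.
- For (6), the term $P(r^2-4P^4)$ dominates, unless $r=\pm2P^2$. In that case the symbol is $\pm4P^3Q'$.
- For (9), the terms $Dzr^2$ and $D^3$ have degrees of different parity and cannot cancel. Since $m\ge2$, one of them dominates all other terms. The symbol is always a power of $P$.

We call the planes with symbol $P^nQ'$ *exceptional*.

Suppose now that, at some plane, the axis of $P'$ is at most a simple factor of the symbol. Let $P'^aQ'^n$ be the monomial of the symbol of highest degree in $Q'$, so that $a\le1$, and suppose $n\ge1$. This monomial dominates after any substitution $Q'\to Q'+r(P')$ with $\deg r\ge2$. So at every other plane containing that axis, the symbol is a power of $P'$.

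By induction along the tree, *at every nonexceptional plane, both symbols are powers of the axis that points towards $\ell$.*

Assume that $\star$ selects a contour but does not fix $\ell$. Take $\psi$ and $\lambda\neq0$ as in section 3.2, and consider the fixed vertex nearest to $\ell$. There are three cases.

**The vertex is an axis.** The next plane towards $\ell$ is not fixed. It therefore has the form ${\rm span}(1,\xi,\partial-h(\xi))$ in a real frame, with $h$ real and $\deg h\ge2$.

At that plane, $\xi$ is at most a simple factor of the symbols. So $L$ and $R$, written in terms of $\xi$ and $\partial-h$, have exponents of degree at most two and at most one singular point. A singular point occurs only at an exceptional plane, and by (6), or because $R=L$, it is the same for both.

The exponents of $L$ in the real frame are then $\int h+O(\xi^2)$, so $L$ is determinate. Those of $R^\star$ are $-\int h+O(\xi^2)$. The Proposition gives nonzero square-integrable solutions of $L$ and $R^\star$ on a common half-line. At its infinite end, all nonzero solutions of one of these two operators grow exponentially. This is a contradiction.

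**The vertex is a nonexceptional plane.** The next axis is not fixed. In a real frame of the plane, both symbols are thus powers of $\partial-c\xi$ with ${\rm Re}\,c\ne0$, and there are no singular points.

The exponents of $L$ are $c\xi^2/2+o(\xi^2)$, so $L$ is determinate. Those of $R^\star$ are $-\bar c\xi^2/2+o(\xi^2)$. One of the two operators has no nonzero square-integrable solution, contrary to the Proposition.

**The vertex is an exceptional plane.** Choose a real frame of this plane in which $\xi$ does not divide the symbol. There are then no singular points, and $P=a(\partial-c\xi)+b$ with ${\rm Re}\,c\neq0$.

We check that $L$ is determinate. The two exponents of $K$ have different coefficients of $\xi^2$. Each is therefore invariant under a change of branch, and so is a polynomial.

For (6), conjugation by a Gaussian gives $P=a\partial$ and $Q'=\mu\xi+\nu\partial+{\rm const}$, with $\mu\nu\ne0$. The dominant monomials are then $\xi^2\partial$, $\xi\partial^3$ and $\partial^4$. So two of the original exponents have the form $c\xi^2/2\pm d\xi^{3/2}+\dots$, with $d\neq0$. The other two have no term in $\xi^{3/2}$ and have different coefficients of $\xi^2$, so they are polynomials. Each sum $\bar\chi+\chi'$ is thus a polynomial or has degree at least $\frac32$.

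The Proposition now gives nonzero $\Phi,E\in L^2$ with $L\Phi=0$ and $R^\star E=0$ on the whole line.

If ${\rm Re}\,c>0$, the formal transpose of $P$ has Gaussian eigenfunctions $g_w$, for all complex eigenvalues $w$. The Bargmann transform $\int\Phi g_w\,d\xi$ is a nonzero entire function of order at most two. Under this transform, $P$ becomes multiplication by $w$, and $Q$ becomes $i\partial_w$ plus a polynomial. The transform therefore equals a solution $f$ of section 2.2 times the exponential of a polynomial.

If ${\rm Re}\,c<0$, we use the Gaussian eigenfunctions of $P$ itself. The same conclusion then holds for $\int\bar Eg_w\,d\xi$, with $k$ in place of $f$.

Both alternatives are impossible. The function $P^{-1/2}$ is not entire. Every nonzero Airy solution has a sequence of zeros with $|X_n|\asymp n^{2/3}$ [22]. So the functions (7) have zeros with $|P_n|\asymp n^{1/3}$, which no nonzero entire function of order at most two can have.

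All three cases are excluded, so $\star$ fixes $\ell$. Together with section 3, this proves Theorem 2. ∎

## 5 Conclusions

We have classified the reality conditions that admit a metric representation containing the path-integral amplitudes, for all constraints (1) and without any assumption on the representation. Whenever such conditions exist, they determine the lapse contour uniquely. This establishes, for every involution of the algebra of observables, the removal of the contour ambiguity proposed in [5].

The converse is false in general. For the hyperbolic cosine potential there is an exact correspondence between three families of reality conditions and the three arcs, but no other combination of arcs is selected. For even $m$, only two contours are selected, although $2m+1$ are independent. For odd $m\ge3$, none is. In the exponential and anisotropic models, the only selected contour is the closed one, and it requires $P$ to be proportional to a unitary operator, a possibility outside the family of [5]. Among the models with $\alpha=1$, the real lapse contour passing below the origin is selected only for $m=1$, and then by non-Lorentzian conditions.

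With Lorentzian reality conditions, the amplitudes are not normalizable in any representation. They can still be used as distributions, as in group averaging. This is consistent with the equivalence of all reality conditions on $\mathcal A$, because the automorphisms involved change the equations that characterize the amplitudes.

The classification rests on the structure of the automorphism group of the Weyl algebra in one degree of freedom. We make no claim about higher-dimensional minisuperspaces, or about reality conditions that are not involutions of $\mathcal A$ or $\mathcal B$.
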